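\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\title{Mixing of Regularized Dikin Walks without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sampling from a strongly logconcave and log-smooth distribution
truncated on a possibly unbounded convex set. Jiang and Chen proved a general
mixing time bound for regularized Dikin walks in this setting, using an
isoperimetric inequality obtained from the localization lemma. We give a short
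elementary proof of their theorem, with the same hypotheses and the same rate.
First, we bound the conductance by counting along segments of one triangular
transport map. Running the map backwards shows that most segments extend on both
sides within the convex set, which is what the cross-ratio distance requires.
No localization and no isoperimetric inequality is used. Second, we shorten the
transition overlap estimate by treating the potential and the determinant of
the metric as a single semiconcave function. Apart from textbook analysis, the
only result quoted is the classical bound on mixing time in terms of conductance.
\end{abstract}

\section{Introduction}

Inequality constraints on the parameters of a Bayesian model lead to posteriors
that are smooth inside a convex set and vanish outside it. Dikin walks are
designed for such targets: their Gaussian proposals narrow as the chain
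approaches the boundary. Adding a multiple of the identity to the local metric,
as Mangoubi and Vishnoi proposed~\cite{MV23}, also keeps the steps short enough
for the potential. Jiang and Chen~\cite[Theorem~1]{JC24} bounded the mixing time
of this regularized walk for a general class of metrics. On a polytope in $\R^n$
with $m$ constraints, their bound gives $O((m+\kappa)n)$ steps from a warm
start, where $\kappa$ is the condition number of the potential.

The difficulty is that the walk sees two geometries. The boundary is measured
by the cross-ratio distance, and the potential by the Euclidean distance.
Jiang and Chen combine the two in a new isoperimetric inequality, whose proof
rests on the localization lemma. In this paper we show that Fubini's theorem and
the substitution rule in one variable are enough.

\subsection{Problem Setup and Notations}

Let $K\subseteq\R^n$ be nonempty, open and convex. The target $\Pi$ has density
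\begin{equation}\label{eq:target}
\pi(x)\propto \one_K(x)e^{-f(x)},\qquad
\alpha I\preceq\nabla^2f\preceq\beta I\ \text{ on }\R^n,\qquad \alpha>0.
\end{equation}
We write $|\cdot|$ for the Euclidean norm, $A^c$ for $K\setminus A$, and
$\|\mu-\nu\|_{TV}=\sup_B|\mu(B)-\nu(B)|$. A distribution $\mu_0$ is
\emph{$M$-warm} if $\mu_0(B)\le M\Pi(B)$ for all Borel sets $B$.

For distinct $x,y\in K$, let the line through them meet $\partial K$ at $p$ and
$q$, in the order $p,x,y,q$. The \emph{cross-ratio distance} is
$d_K(x,y)=\frac{|p-q||x-y|}{|p-x||q-y|}$, or equivalently
\begin{equation}\label{eq:cross}
1+d_K(x,y)=\Big(1+\frac{|x-y|}{|p-x|}\Big)\Big(1+\frac{|x-y|}{|q-y|}\Big).
\end{equation}
If $p$ or $q$ is at infinity, the corresponding factor in \eqref{eq:cross} is
$1$. We set $d_K(x,x)=0$.

\subsection{Regularized Dikin Walks}

Let $G(x)=H(x)+\lambda I$, where $\lambda>0$ and $H$ is a twice differentiable
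map from $K$ to the positive semidefinite matrices. Put
$\|h\|_x^2=h^\top G(x)h$. For a step size $r>0$, let $p_x$ be the density of the
proposal $\cP_x=\mathcal N(x,\frac{r^2}{n}G(x)^{-1})$. From $x$, the kernel $\cT$
draws $z\sim\cP_x$ and applies the Metropolis filter. The accepted moves have
density
\begin{equation}\label{eq:accepted}
t_x(z)=p_x(z)\min\Big\{1,\frac{\pi(z)p_z(x)}{\pi(x)p_x(z)}\Big\}
\quad(z\in K),\qquad t_x(z)=0\quad(z\notin K),
\end{equation}
and the remaining mass stays at $x$. Since $\pi(x)t_x(z)$ is symmetric in $x$
and $z$, the kernel is reversible with respect to $\Pi$. The \emph{regularized
Dikin walk} is the lazy chain with kernel $\frac12\delta_x+\frac12\cT_x$. Its
law after $T$ steps from $\mu_0$ is denoted by $\mu_T$.

\subsection{Main Contributions}

We reprove the theorem of Jiang and Chen in full. The proof is simpler in two
places.

First, we remove localization and the inequalities used with it. Given a set
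$A$, we raise the density on $A$ slightly and transport the result back to $\Pi$.
The mass that leaves $A$ is of first order in the perturbation. The mass whose
transport segment is too long, in either of the two geometries, is of second
order. So many short segments leave $A$, and a count along them bounds the
conductance.

Second, we prove the transition overlap by one symmetry argument for
$V=f-\frac12\log\det G$. This needs no gradient estimate, no Gaussian tail bound
and no coupling.

\subsection{Paper Organization}

Section~\ref{sec:related} describes earlier work and the ideas taken from it.
Section~\ref{sec:results} states the theorem and its two main lemmas.
Section~\ref{sec:transport} proves the geometric lemma, and
Section~\ref{sec:proof} deduces the theorem. Section~\ref{sec:disc} discusses
the scope of the method. Appendix~\ref{sec:overlap} proves the overlap lemma.

\section{Related Works}\label{sec:related}

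\subsection{Dikin Walks on Convex Sets}

Kannan and Narayanan~\cite{KN12} introduced the Dikin walk for uniform sampling,
and Sachdeva and Vishnoi~\cite{SV16} simplified its analysis. The conditions on
the metric used below come from Laddha, Lee and Vempala~\cite{LLV20} and from
Kook and Vempala~\cite{KV24}. Recently, Chen and Kook~\cite{CK26} and
Lu~\cite{Lu26} obtained $\widetilde O(n^2)$ bounds for weighted Dikin walks on
bounded polytopes with linear potentials. Andrieu and Power~\cite{AP26} avoid
conductance for random walk Metropolis by starting from a Poincar\'e inequality,
and they list Dikin walks as a direction for further work.

Two ideas in our overlap proof are borrowed. Comparing two starting points
through the one of higher density is due to Andrieu, Lee, Power and
Wang~\cite{ALPW24}, and \cite{JC24} adapted it to Dikin walks. Bounding the
common accepted density directly, in place of a coupling, appears in
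Lu~\cite[Section~2.2]{Lu26} for linear potentials, together with essentially our
estimate of the distance between proposals. Both \cite{JC24} and \cite{Lu26}
control the determinant separately through its gradient. Merging it with $f$
removes that step.

\subsection{Isoperimetry and Transport}

To pass from overlap to conductance, \cite{Lu26} quotes the cross-ratio
isoperimetric inequality of Lov\'asz and Vempala~\cite{LV07}, and \cite{JC24}
proves a mixed version of it. Both inequalities depend on the localization
lemma~\cite{LS93,KLS95}. Table~\ref{tab:compare} shows what replaces them here.

Our map is that of Knothe~\cite{Kno57} and Rosenblatt~\cite{Ros52}. The forward
inequality \eqref{eq:forward} below is the classical computation in Knothe's
proof of the Brunn--Minkowski inequality; see also McCann~\cite{McC97}.
Transport maps have been used for weighted Poincar\'e inequalities~\cite{CG17},
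for the Gibbs sampler~\cite{ALZ24} and for $\ell_0$-isoperimetry~\cite{Fer26}.
The backward inequality \eqref{eq:backward} is modelled on the covering argument
of the Alexandrov--Bakelman--Pucci method, as in Cabr\'e~\cite{Cab08}. For a
triangular map, that argument reduces to a substitution in one variable. We do
not know of an earlier use of it for the cross-ratio distance. The final count
is a version of the canonical path method of Jerrum and Sinclair~\cite{JS89}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{6.5cm}|p{5.2cm}|}
\hline
Step & Jiang and Chen~\cite{JC24} & This paper\\
\hline
Geometry & Localization lemma, two one-dimensional isoperimetric inequalities
and a reduction to intervals, all quoted & Substitution along a triangular map,
proved in full\\
\hline
Overlap & Frobenius norm stability, acceptance bound, maximal coupling,
proposal overlap & One sublevel set, proposal overlap\\
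\hline
Conductance & Three-set partition with two cases & One sum along segments\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs. Both end with Fact~\ref{fact:LS}.}
\label{tab:compare}
\end{table}

\section{Main Results}\label{sec:results}

\subsection{Properties of Local Metrics}

We write $\cD G(x)[h]$ and $\cD^2G(x)[h,h]$ for derivatives in the direction $h$.
For $x,z\in K$, put
\[
\Gamma_x(z)=\frac{n}{2r^2}\big(\|z-x\|_z^2-\|z-x\|_x^2\big).
\]

\begin{definition}[\cite{LLV20,KV24,JC24}]
The metric $G$ is
\begin{itemize}
\item \emph{strongly self-concordant (SSC)} if
$\|G(x)^{-1/2}\,\cD G(x)[h]\,G(x)^{-1/2}\|_F\le2\|h\|_x$ for all $x\in K$ and
$h\in\R^n$;
\item \emph{lower trace self-concordant (LTSC)} if
$\Tr(G(x)^{-1}\cD^2G(x)[h,h])\ge-\|h\|_x^2$ for all $x\in K$ and $h\in\R^n$;
\item \emph{average self-concordant (ASC)} if for each $\eta>0$ there is
$r_\eta>0$ such that $\cP_x(|\Gamma_x|\le\eta)\ge1-\eta$ for all $x\in K$ and
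$r\le r_\eta$.
\end{itemize}
\end{definition}

As in \cite{JC24}, where the step size is an absolute constant, $r_\eta$ is
understood to depend on $\eta$ alone; \cite{CK26} states this convention
explicitly. Our bound displays the dependence on $r$. From ASC we use only that
\begin{equation}\label{eq:asc}
B_x:=\{z\in K:\Gamma_x(z)>1/10\}\quad\text{satisfies}\quad
\cP_x(B_x)\le1/10\qquad\text{when }r\le r_{1/10}.
\end{equation}

\subsection{Sampling Strongly Logconcave Distributions}

\begin{theorem}[Jiang and Chen {\cite[Theorem~1]{JC24}}]\label{thm:main}
Let $\Pi$ be as in \eqref{eq:target}. Assume that
\begin{enumerate}
\item[(i)] $G$ is SSC, LTSC and ASC;
\item[(ii)] $G(x)\succeq\beta I$ and $\{z:\|z-x\|_x\le1\}\subseteq K$ for all
$x\in K$;
\item[(iii)] for some $C_K\ge1$ and $C_E\ge\beta$, and all $x,y\in K$,
\[
\min\{\|y-x\|_x^2,\|y-x\|_y^2\}\le C_K\,d_K(x,y)^2+C_E|y-x|^2 .
\]
\end{enumerate}
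Let $0<r\le\min\{1/10,r_{1/10}\}$. Then for every $\epsilon>0$ and every
$M$-warm $\mu_0$, we have $\|\mu_T-\Pi\|_{TV}\le\epsilon$ whenever
\[
T\ge\frac{10^{12}}{r^2}\Big(C_K+\frac{C_E}{\alpha}\Big)\,n\,
\log\frac{\sqrt M}{\epsilon}.
\]
\end{theorem}

Taking $r=\min\{1/10,r_{1/10}\}$ gives the statement of \cite{JC24}, with the
universal constant $C=10^{12}/r^2$. We have not tried to optimize constants.

\subsection{Main Lemmas and Proof Outline}

We quote one standard result on Markov chains.

\begin{fact}[Lov\'asz and Simonovits {\cite[Corollary~1.5]{LS93}}]\label{fact:LS}
Let $P$ be a lazy Markov kernel that is reversible with respect to an atomless
distribution $\Pi$, and let
\[
\Phi=\inf_{0<\Pi(A)\le1/2}\frac1{\Pi(A)}\int_AP_x(A^c)\,\Pi(dx)
\]
be its conductance. From an $M$-warm start,
$\|\mu_T-\Pi\|_{TV}\le\sqrt M\,(1-\Phi^2/2)^T$.
\end{fact}

Two lemmas bound $\Phi$. The first says that nearby points make common moves.

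\begin{lemma}[Transition overlap]\label{lem:overlap}
Assume (i) and (ii), and let $r\le\min\{1/10,r_{1/10}\}$. If $x,y\in K$ and
$\min\{\|y-x\|_x,\|y-x\|_y\}\le\frac r{10\sqrt n}$, then
$\int\min\{t_x,t_y\}\ge\frac1{50}$.
\end{lemma}

The second concerns only the target. It provides many short segments that leave
a given set and do not pile up anywhere.

\begin{lemma}[Escaping segments]\label{lem:segments}
Let $\Pi$ be as in \eqref{eq:target}, and let $A\subseteq K$ be Borel with
$0<\Pi(A)<1$. There are a Borel set $S\subseteq A$ with
$\Pi(S)\ge\frac1{50}\Pi(A)\Pi(A^c)$ and a Borel map $v:S\to\R^n$ such that:
\begin{enumerate}
\item[(a)] for every $x\in S$, we have $x+\frac12v(x)\notin A$,
$\;x\pm v(x)\in K$ and $\alpha|v(x)|^2\le1$;
\item[(b)] for every $s\in[0,1]$ and every bounded Borel $\psi\ge0$,
\[
\int_S\psi(x+sv(x))\,\Pi(dx)\le\int\psi\,d\Pi .
\]
\end{enumerate}
\end{lemma}

We will cut each segment $[x,x+\frac12v(x)]$ into
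$N=O(\sqrt{(C_K+C_E/\alpha)n})$ pieces. By (a), consecutive points are close
enough for Lemma~\ref{lem:overlap}, so some point on the segment crosses the cut
$(A,A^c)$ with constant probability. By (b), this gives $\Phi=\Omega(1/N)$.

\section{Combining Euclidean \& Cross-Ratio Geometries by Transport}
\label{sec:transport}

\subsection{A Triangular Map, Forwards and Backwards}

The two inequalities in the next lemma come from the two directions of
Bernoulli's inequality: for $D>0$,
\begin{equation}\label{eq:bernoulli}
D^s\le1-s+sD\quad(0\le s\le1),\qquad\qquad D^s\ge1-s+sD\quad(s=-1).
\end{equation}

\begin{lemma}\label{lem:knothe}
Let $U\subset\R^n$ be bounded, open and convex. Let $\rho$ and $\pi$ be Borel
probability densities that vanish outside $U$ and lie between two positive
constants on $U$. There is a Borel map $F:U\to U$ with the following property.
Put $v(x)=F(x)-x$ and $J(x)=\rho(x)/\pi(F(x))$. For every bounded Borel $q\ge0$
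that vanishes outside $U$,
\begin{align}
\int_Uq(x+sv(x))\,J(x)^s\,dx&\le\int q\qquad(0\le s\le1),\label{eq:forward}\\
\int_Uq(x-v(x))\,J(x)^{-1}\,dx&\ge\int q.\label{eq:backward}
\end{align}
\end{lemma}

\begin{proof}
Let $U_i$ be the projection of $U$ onto the first $i$ coordinates, with $U_0$ a
single point. Let $\rho_i,\pi_i,q_i$ be the marginals obtained by integrating
out the other coordinates, so that $\rho_0=\pi_0=1$ and $q_0=\int q$. All the
marginals are bounded. Since $U$ is open, $\rho_i$ and $\pi_i$ are locally
bounded away from zero on $U_i$. For $u\in U_{i-1}$, let $I(u)$ be the bounded
open interval $\{t:(u,t)\in U_i\}$.

\emph{The map.} We define the coordinates of $F$ one at a time. Suppose that
$F_{\le i-1}=(F_1,\dots,F_{i-1}):U_{i-1}\to U_{i-1}$ has been defined. Fix
$u\in U_{i-1}$ and put $w=F_{\le i-1}(u)$. Set $F_i(u,t)=\tau(t)$, where
$\tau:I(u)\to I(w)$ is the increasing bijection given by
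\[
\int_{-\infty}^t\frac{\rho_i(u,\xi)}{\rho_{i-1}(u)}\,d\xi
=\int_{-\infty}^{\tau(t)}\frac{\pi_i(w,\xi)}{\pi_{i-1}(w)}\,d\xi .
\]
This defines a Borel map. Both distribution functions are locally bi-Lipschitz
on their intervals, and hence so is $\tau$. Being also monotone and bounded,
$\tau$ extends to an absolutely continuous function on the closure $[a,b]$ of
$I(u)$. Its derivative is almost everywhere
\[
D_i(u,t):=\frac{\rho_i(u,t)}{\rho_{i-1}(u)}\cdot
\frac{\pi_{i-1}(w)}{\pi_i(w,\tau(t))}.
\]
The product $D_1\cdots D_n$ telescopes to $J$.

\emph{One coordinate.} Let $s\in[0,1]\cup\{-1\}$. With $u$ and $w$ as above, put
$y=(1-s)u+sw$ and $\sigma(t)=(1-s)t+s\tau(t)$. The substitution rule gives
\begin{equation}\label{eq:subst}
\int_a^bq_i(y,\sigma(t))\,\big(1-s+sD_i(u,t)\big)\,dt
=\int_{\sigma(a)}^{\sigma(b)}q_i(y,\xi)\,d\xi .
\end{equation}
The rule does not require $\sigma$ to be monotone: it holds for continuous
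integrands by the chain rule, and extends to bounded Borel integrands by
dominated convergence.

The right side of \eqref{eq:subst} is at most $q_{i-1}(y)$. We claim that it
equals $q_{i-1}(y)$ when $s=-1$. If $y\notin U_{i-1}$, both are zero. Otherwise
$u=\frac12(y+w)$, and the convexity of $U_i$ gives
$\frac12(I(y)+I(w))\subseteq I(u)$. Hence
\[
\sigma(a)=2a-\inf I(w)\le\inf I(y),\qquad
\sigma(b)=2b-\sup I(w)\ge\sup I(y),
\]
which proves the claim. By \eqref{eq:bernoulli}, we conclude that
\begin{equation}\label{eq:onecoord}
\int_{I(u)}q_i(y,\sigma(t))\,D_i(u,t)^s\,dt\quad
\begin{cases}\le q_{i-1}(y)&\text{if }0\le s\le1,\\
\ge q_{i-1}(y)&\text{if }s=-1.\end{cases}
\end{equation}

\emph{All coordinates.} Put $Z_0=\int q$ and
\[
Z_i=\int_{U_i}q_i\big((1-s)x+sF_{\le i}(x)\big)\,(D_1\cdots D_i)^s\,dx .
\]
Integrate first in $x_i$, on which $D_1,\dots,D_{i-1}$ do not depend. Then
\eqref{eq:onecoord} gives $Z_i\le Z_{i-1}$ for $s\in[0,1]$, and
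$Z_i\ge Z_{i-1}$ for $s=-1$. Comparing $Z_n$ with $Z_0$ proves both inequalities.
\end{proof}

\subsection{Segments that Leave a Set}

\begin{proof}[Proof of Lemma~\ref{lem:segments}]
Suppose first that $K$ is bounded, so that $\pi$ lies between two positive
constants on $K$. Put
\[
a=\Pi(A),\qquad g=\tfrac1{10}(\one_A-a),\qquad\rho=(1+g)\pi .
\]
Then $|g|\le\frac1{10}$, $\int g\,d\Pi=0$ and
$\int g^2d\Pi=\frac1{100}a(1-a)$. On $A$, the function $1+g$ equals
$\theta:=1+\frac1{10}(1-a)$. Apply Lemma~\ref{lem:knothe} with $U=K$, and write
$v$ for $v(x)$.

\emph{Many points leave $A$.} Logconcavity gives
$\pi(x+sv)\ge\pi(x)^{1-s}\pi(x+v)^s$, that is,
$\pi(x+sv)J(x)^s\ge\pi(x)(1+g(x))^s$. So \eqref{eq:forward} with $q=\psi\pi$
yields
\begin{equation}\label{eq:expand}
\theta^s\int_A\psi(x+sv)\,\Pi(dx)\le\int\psi\,d\Pi\qquad(0\le s\le1).
\end{equation}
As $\theta\ge1$, this proves (b) for every Borel $S\subseteq A$. Taking
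$\psi=\one_A$ and $s=\frac12$ in \eqref{eq:expand}, we find that the set
$A'=\{x\in A:x+\frac12v\notin A\}$ satisfies
\[
\Pi(A')\ge a(1-\theta^{-1/2})=a\,\frac{\theta-1}{\theta+\sqrt\theta}
\ge\frac{a(1-a)}{22}.
\]

\emph{Few segments are long.} For $x\in K$, put
\[
\omega(x)=\frac{\pi(x+v)\,\pi(x-v)}{\pi(x)^2},\qquad
B=\{x\in K:\omega(x)<1/e\}.
\]
We always have $x+v\in K$. If $x-v\notin K$, then $\omega(x)=0$. In all cases
$\omega(x)\le e^{-\alpha|v|^2}\le1$, by the strong convexity of $f$. Thus every
$x\in K\setminus B$ satisfies $x\pm v\in K$ and $\alpha|v|^2\le1$. Inequality
\eqref{eq:backward} with $q=\pi$ reads $\int\frac{\omega}{1+g}\,d\Pi\ge1$.
Using $\frac1{1+g}=1-g+\frac{g^2}{1+g}$, we obtain
\[
\frac{1-1/e}{1.1}\,\Pi(B)\le\int\frac{1-\omega}{1+g}\,d\Pi
\le\int\frac{d\Pi}{1+g}-1=\int\frac{g^2}{1+g}\,d\Pi\le\frac{a(1-a)}{90}.
\]
Hence $\Pi(B)\le\frac1{50}a(1-a)$. The set $S=A'\setminus B$ satisfies (a), and
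$\Pi(S)\ge(\frac1{22}-\frac1{50})\,a(1-a)\ge\frac1{40}a(1-a)$.

If $K$ is unbounded, apply the bounded case to $\Pi$ conditioned on
$U=K\cap\{|x|<R\}$, with the set $A\cap U$. Properties (a) and (b) then hold for
$\Pi$ as well, and $\Pi(S)\ge\frac1{40}\Pi(A\cap U)\Pi(U\setminus A)$. For large
$R$ this is at least $\frac1{50}\Pi(A)\Pi(A^c)$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Lambda=C_K+C_E/\alpha$ and $N=\lceil20\sqrt{n\Lambda}/r\rceil$. Fix a
Borel set $A\subseteq K$ with $0<\Pi(A)\le\frac12$, and let
$Q=\int_A\cT_x(A^c)\,\Pi(dx)$. Let $\psi(x)$ be the probability of crossing the
cut in one step:
\[
\psi(x)=\cT_x(A^c)\quad(x\in A),\qquad\psi(x)=\cT_x(A)\quad(x\in A^c).
\]
By reversibility, $\int\psi\,d\Pi=2Q$.

Take $S$ and $v$ from Lemma~\ref{lem:segments}. For $x\in S$, consider the points
$x_j=x+\frac j{2N}v(x)$, $0\le j\le N$. They lie on the segment
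$[x-v,x+v]\subset K$, at distance at least $|v|$ from its first end and at least
$|v|/2$ from its second. By \eqref{eq:cross},
$1+d_K(x_j,x_{j+1})\le(1+\frac1{2N})(1+\frac1N)$. Therefore
\begin{equation}\label{eq:steps}
d_K(x_j,x_{j+1})\le\frac2N,\qquad\sqrt\alpha\,|x_{j+1}-x_j|\le\frac1{2N}.
\end{equation}
By (iii), the smaller of the two local norms of $x_{j+1}-x_j$ is at most
$2\sqrt\Lambda/N\le r/(10\sqrt n)$. So Lemma~\ref{lem:overlap} applies to each
consecutive pair.

Since $x_0\in A$ and $x_N\notin A$, there is a $j$ with $x_j\in A$ and
$x_{j+1}\notin A$. For this $j$,
\[
\psi(x_j)+\psi(x_{j+1})\ge\int_{A^c}t_{x_j}+\int_At_{x_{j+1}}
\ge\int\min\{t_{x_j},t_{x_{j+1}}\}\ge\frac1{50}.
\]
Thus $\sum_{j=0}^N\psi(x_j)\ge\frac1{50}$ for every $x\in S$. Integrating over
$S$ and using Lemma~\ref{lem:segments}(b) for each $j$, we get
\[
\frac{\Pi(A)}{5000}\le\frac{\Pi(S)}{50}
\le\sum_{j=0}^N\int_S\psi(x_j)\,\Pi(dx)\le2(N+1)\,Q .
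\]
Laziness halves $Q$, and $N+1\le21\sqrt{n\Lambda}/r$. The conductance of the walk
therefore satisfies
\[
\Phi\ge\frac1{2\cdot10^4\,(N+1)}\ge\frac r{4.2\cdot10^5\sqrt{n\Lambda}} .
\]
Hence $2/\Phi^2\le10^{12}\,n\Lambda/r^2$, and Fact~\ref{fact:LS} completes the
proof.
\end{proof}

\section{Discussions}\label{sec:disc}

Although the proof does not use an isoperimetric inequality, it yields one. For
targets of the form \eqref{eq:target}, we recover the small-distance case of the
mixed inequality \cite[Lemma~3]{JC24}, with a worse constant.

\begin{corollary}
Let $K=S_1\sqcup S_2\sqcup S_3$ be a Borel partition and let $0<\delta\le1$. If
$\max\{d_K(x,y),\sqrt\alpha\,|x-y|\}\ge\delta$ for all $x\in S_1$ and $y\in S_2$,
then $\Pi(S_3)\ge\frac{\delta}{150}\Pi(S_1)\Pi(S_2)$.
\end{corollary}

\begin{proof}
We may assume $0<\Pi(S_1)<1$. Take $A=S_1$ in Lemma~\ref{lem:segments} and
$N=\lfloor2/\delta\rfloor+1\le3/\delta$. By \eqref{eq:steps}, for each $x\in S$
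the first of the points $x_1,\dots,x_N$ outside $S_1$ lies in $S_3$. Property (b)
with $\psi=\one_{S_3}$ gives $\Pi(S)\le N\,\Pi(S_3)$.
\end{proof}

The applications of Theorem~\ref{thm:main} to particular metrics in \cite{JC24}
consist of checking (i)--(iii), and we have not changed those checks. We also do
not treat the two further theorems of \cite{JC24}, on weakly logconcave targets
and on bounds beyond the worst case. Strong convexity enters
Lemma~\ref{lem:segments} only through $\omega\le e^{-\alpha|v|^2}$. An extension
to weakly logconcave targets would need another way to bound $|v|$ for most
points.

\appendix
\section{Bounding the Transition Overlap}\label{sec:overlap}

We first recall the usual consequence of self-concordance
(see \cite[Lemma~1.1]{LLV20}), with its proof. If $x,y\in K$ and
$\delta=\|y-x\|_x<1$, then
\begin{equation}\label{eq:stable}
(1-\delta)^2G(x)\preceq G(y)\preceq(1-\delta)^{-2}G(x).
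\end{equation}
Indeed, let $h=y-x\ne0$ and $u(t)=\|h\|_{x+th}$. For every $w\ne0$, SSC gives
$\big|\frac d{dt}\log\|w\|_{x+th}\big|\le u(t)$. Taking $w=h$ shows that
$|(1/u)'|\le1$, so $u(t)\le\delta/(1-t\delta)$. Integrating this bound over
$[0,1]$ for general $w$ gives \eqref{eq:stable}.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
\emph{The proposals are close.} For this step, name the points so that
$\delta=\|y-x\|_x\le r/(10\sqrt n)$. By \eqref{eq:stable}, the eigenvalues
$\lambda_i$ of $G(x)G(y)^{-1}$ lie in $[(1-\delta)^2,(1-\delta)^{-2}]$. Hence
$\lambda_i-1-\log\lambda_i\le(\lambda_i^{1/2}-\lambda_i^{-1/2})^2\le9\delta^2$.
The formula for the relative entropy of two Gaussians gives
\[
2\,\mathrm{KL}(\cP_y\,\|\,\cP_x)
=\frac{n\delta^2}{r^2}+\sum_{i=1}^n(\lambda_i-1-\log\lambda_i)
\le\frac{1+9r^2}{100}\le\frac1{50}.
\]
By Pinsker's inequality, $\|\cP_x-\cP_y\|_{TV}\le\frac1{10}$. This conclusion is
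symmetric in $x$ and $y$.

\emph{A sublevel set has probability almost one half.} Let
$V=f-\frac12\log\det G$ on $K$. Inserting the Gaussian densities into
\eqref{eq:accepted} gives
\begin{equation}\label{eq:tV}
t_x(z)=p_x(z)\min\big\{1,\;e^{V(x)-V(z)-\Gamma_x(z)}\big\}\qquad(z\in K).
\end{equation}
At any point $z\in K$, the bound $\nabla^2f\preceq\beta I\preceq G$, LTSC and SSC
give
\begin{align*}
\cD^2V[h,h]&=h^\top\nabla^2f\,h-\tfrac12\Tr\big(G^{-1}\cD^2G[h,h]\big)
+\tfrac12\big\|G^{-1/2}\,\cD G[h]\,G^{-1/2}\big\|_F^2\\
&\le\big(1+\tfrac12+2\big)\|h\|_z^2 .
\end{align*}
Now name the two points so that $V(x)\le V(y)$, and put
\[
L=\{z\in K:V(z)\le V(x)+\tfrac74\}.
\]
Suppose $\|h\|_x\le\frac12$. By (ii), the segment $[x-h,x+h]$ lies in $K$. By
\eqref{eq:stable}, $\|h\|_z\le1$ at every point $z$ of it. So
$t\mapsto V(x+th)-\frac74t^2$ is concave on $[-1,1]$, and
\[
V(x+h)+V(x-h)\le2V(x)+\tfrac72 .
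\]
Thus at least one of $x\pm h$ lies in $L$. The proposed increment $h$ has a
symmetric law and $\mathbb E\|h\|_x^2=r^2$. By Markov's inequality,
\[
2\,\cP_x(L)\ge\mathbb P\big(\|h\|_x\le\tfrac12\big)\ge1-4r^2\ge0.96 .
\]

\emph{Both points accept on most of $L$.} Let $B_x$ and $B_y$ be the sets in
\eqref{eq:asc}. Since $V(x)\le V(y)$ and $\frac74+\frac1{10}\le2$, formula
\eqref{eq:tV} shows that $t_x\ge e^{-2}p_x$ and $t_y\ge e^{-2}p_y$ on
$L\setminus(B_x\cup B_y)$. Therefore
\begin{align*}
\int\min\{t_x,t_y\}
&\ge e^{-2}\int_{L\setminus(B_x\cup B_y)}\min\{p_x,p_y\}\\
&\ge e^{-2}\big(\cP_x(L)-\|\cP_x-\cP_y\|_{TV}-\cP_x(B_x)-\cP_y(B_y)\big)\\
&\ge e^{-2}(0.48-0.3)\ge\tfrac1{50}.\qedhere
\end{align*}
\end{proof}

\end{document}
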